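# A Short Proof that Yeung's Outer Bound Is Tight for Colocated Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Grant proved that, in an acyclic network with colocated sources, the zero-error and vanishing-error capacity regions both equal Yeung's outer bound. In this paper, we give a short proof of their theorem. Starting from arbitrary random variables indexed by the sources and links, we draw every local encoder and decoder at random from the corresponding conditional distribution. The result delivers any given message with probability at least $2^{-n\Delta-o(n)}$, where $\Delta$ is the total violation of the constraints in the outer bound. A header of $n\Delta+o(n)$ bits therefore suffices to name a draw that works. The construction needs only the weak law of large numbers and one union bound.

## I. Introduction

Entropy functions give a natural outer bound on the capacity region of a network. Any code makes the sources independent, makes each link a function of its inputs, and lets each sink recover its demands. Imposing these three linear conditions on almost entropic functions yields Yeung's bound [1, Section 15.5].

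Achieving the bound is harder. An almost entropic function is only a limit of scaled entropy functions, and the random variables approximating it may violate all three conditions. Chan and Grant [2], [3] overcame this when the sources are colocated. They showed that the bound is then tight, and is achieved with no decoding errors at all. Their proof repairs the approximating random variables in several stages until they form a code.

This paper proves the same theorem without repairing the random variables. We use them as they stand to sample coding schemes, and a single estimate accounts for all three kinds of violation. The proof uses no quasi-uniform random variables, groups or partitions of supports, and no earlier achievability theorem.

Section II gives the model and discusses earlier proofs. Section III states and proves the theorem. The Appendix contains the standard proof of the outer bound, so that the paper is self-contained.

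*Notation:* Logarithms are to base 2, except for $\ln$. Random variables are discrete, and $\mathsf{SP}(X)$ is the support of $X$. For an index set $\alpha$, we write $x_\alpha=(x_f,\ f\in\alpha)$. Braces are dropped from singletons. Limits in the definitions are real numbers.

## II. Background

### A. Network Coding for Broadcast Networks

We use the model of [3]. A network is a finite directed acyclic hypergraph $(\mathcal V,\mathcal E)$. Link $e$ carries one message from the node $\mathsf{tail}(e)$ to all nodes of the set $\mathsf{head}(e)$. Each source $s$ in a finite set $\mathcal S$ is available at the nodes of $O(s)$ and is required at the nodes of $D(s)$. A pair $(s,u)$ with $u\in D(s)$ is a *demand*, and $u$ is then a *sink*.

Put $\mathcal N=\mathcal S\cup\mathcal E$ and $\mathsf{head}(s)=O(s)$. The *inputs* of a node $u$ and of a link $e$ are
$$
\mathsf{in}(u)=\{f\in\mathcal N: u\in\mathsf{head}(f)\},\qquad \mathsf{in}(e)=\mathsf{in}(\mathsf{tail}(e)).
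$$

**Definition 1 (Network code).** A network code is a family $\{Y_f,\ f\in\mathcal N\}$ in which the $Y_s$ are independent and uniform on finite sets, and each $Y_e$ is a function of $Y_{\mathsf{in}(e)}$. It is *zero-error* if $Y_s$ is a function of $Y_{\mathsf{in}(u)}$ for every demand $(s,u)$.

**Definition 2 (Achievability).** Let $(\lambda,\omega)$ be a tuple of nonnegative source rates and link capacities. Consider codes $\{Y^n_f\}$ and constants $c_n>0$ such that, for all $s\in\mathcal S$ and $e\in\mathcal E$,
$$
\lim_{n\to\infty} c_n\log|\mathsf{SP}(Y^n_s)|\ge\lambda(s),\qquad
\lim_{n\to\infty} c_n\log|\mathsf{SP}(Y^n_e)|\le\omega(e). \tag{1}
$$
The tuple is *0-achievable* if (1) can be met by zero-error codes. It is *$\epsilon$-achievable* if (1) can be met by codes in which, for every demand $(s,u)$, some function of $Y^n_{\mathsf{in}(u)}$ equals $Y^n_s$ with probability tending to one.

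A function $g:2^{\mathcal N}\to\mathbb R$ is *entropic* if $g(\alpha)=H(U_\alpha)$ for some random variables $\{U_f,\ f\in\mathcal N\}$. The cone $\bar\Gamma^*$ of *almost entropic* functions is the closure of
$$
\{ag: a>0,\ g\text{ entropic}\}.
$$
Its members are monotone and subadditive, and vanish on the empty set.

Write $h(\alpha\mid\beta)=h(\alpha\cup\beta)-h(\beta)$. Let $\mathcal K$ be the cone of all $h\in\bar\Gamma^*$ satisfying
$$
h(\mathcal S)=\sum_{s}h(s),\qquad h(e\mid\mathsf{in}(e))=0,\qquad h(s\mid\mathsf{in}(u))=0 \tag{2}
$$
for all links $e$ and demands $(s,u)$.

**Definition 3 (Outer region).** A tuple $(\lambda,\omega)$ belongs to $\mathcal R_{\rm out}$ if there are $h^k\in\mathcal K$ such that, for all $s$ and $e$,
$$
\lim_{k\to\infty}h^k(s)\ge\lambda(s),\qquad \lim_{k\to\infty}h^k(e)\le\omega(e).
$$

In the notation of [3], this region is $\mathsf{CL}(\mathrm{proj}[\bar\Gamma^*\cap\mathcal C_{\mathsf I}\cap\mathcal C_{\mathsf T}\cap\mathcal C_{\mathsf D}])$. The scaling constants in $\mathsf{CL}$ have been absorbed into the cone $\mathcal K$.

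### B. Existing Results

**Theorem 2.1 (Yeung's outer bound [1]).** *Every $\epsilon$-achievable tuple belongs to $\mathcal R_{\rm out}$.*

*Proof:* See the Appendix. ∎

Yan, Yeung and Zhang [4] characterised the $\epsilon$-achievable region exactly. They impose the first two conditions of (2) before taking the closure, so their region could in principle be smaller than $\mathcal R_{\rm out}$.

Chan and Grant [3, Section III and Appendix A] close this gap for colocated sources in four stages:

1. They approximate $h\in\mathcal K$ by quasi-uniform variables, using the group construction of Chan and Yeung [5].
2. They adjoin a common low-entropy variable to make the functional dependencies exact.
3. They apply the construction of [5] again to recover quasi-uniformity.
4. They recursively build random partitions of the source supports to obtain independent messages.

Langberg and Effros [6] gave an operational proof that the two notions of achievability agree for colocated sources (see also [7]). It begins with an existing code, so it does not by itself show that $\mathcal R_{\rm out}$ is achievable. For general sources, Wong, Effros and Langberg [8] proved an equivalence between tightness of the bound and an edge removal property.

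Our proof borrows two ideas. The first is to compensate for a small success probability by announcing the index of a successful trial. This appears in [6, Theorem 1 and Remark 3.1], where the trials are choices of input to a fixed code. It is related to Ahlswede's elimination technique [9] and to the work of Kosut and Kliewer [10]. The second is to bound a success probability from below by summing over sequences typical for another distribution, as in the study of correct decoding above capacity [11]. What we add is the random choice of the local encoders and decoders themselves, which lets one argument replace all four stages above.

## III. Tightness of the Outer Bound

**Definition 4 (Colocated sources).** The sources are *colocated* if $O(s)$ does not depend on $s$.

**Theorem 3.1 (Chan and Grant [3]).** *If the sources are colocated, the following are equivalent.*

1. *$(\lambda,\omega)$ is 0-achievable.*
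2. *$(\lambda,\omega)$ is $\epsilon$-achievable.*
3. *$(\lambda,\omega)\in\mathcal R_{\rm out}$.*

The implication 1) ⇒ 2) is immediate, and 2) ⇒ 3) is Theorem 2.1. We prove 3) ⇒ 1) in Section III-B, after introducing two tools.

### A. Tools: The Defect and Typical Sequences

**Definition 5 (Defect).** The *defect* of $h:2^{\mathcal N}\to\mathbb R$ is
$$
\Delta(h)=\Big(\sum_s h(s)-h(\mathcal S)\Big)+\sum_e h(e\mid\mathsf{in}(e))+\sum_{(s,u)}h(s\mid\mathsf{in}(u)),
$$
where the last sum is over all demands.

The defect is linear in $h$, hence continuous, and it vanishes on $\mathcal K$.

The second tool is the usual asymptotic equipartition property. Let $U_{\mathcal N}$ have entropy function $g$. Take $n$ independent copies of $U_{\mathcal N}$, and let $X_f$ be the resulting block of $n$ copies of $U_f$. We write $p$ for the joint, marginal and conditional mass functions of $X_{\mathcal N}$.

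**Lemma 3.1 (Typical set).** *For each $n$ there is a finite nonempty set $\mathcal T\subseteq\mathsf{SP}(X_{\mathcal N})$, with projections $\mathcal T_\alpha=\{x_\alpha:x\in\mathcal T\}$, such that*
$$
p(x_\alpha)=2^{-ng(\alpha)+o(n)},\qquad |\mathcal T_\alpha|=2^{ng(\alpha)+o(n)} \tag{3}
$$
*uniformly over $x\in\mathcal T$ and $\alpha\subseteq\mathcal N$.*

*Proof:* The variable $-\frac1n\log p(X_\alpha)$ is an average of $n$ i.i.d. variables with finite mean $g(\alpha)$. By the weak law of large numbers, there are $\delta_n\to0$ such that
$$
\mathcal T=\Big\{x\in\mathsf{SP}(X_{\mathcal N}): \big|\tfrac1n\log p(x_\alpha)+g(\alpha)\big|\le\delta_n\ \text{ for all }\alpha\Big\}
$$
has probability at least $1/2$. The first estimate holds by definition. The second follows because the probabilities of the elements of $\mathcal T_\alpha$ sum to a number in $[1/2,1]$. ∎

### B. Proof of Theorem 3.1

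We first show that *every* entropic function yields zero-error codes, at the price of adding its defect to each link capacity.

**Proposition 3.1.** *Suppose that the sources are colocated and that every link and every sink has at least one input. For any entropic $g$, there are zero-error codes $\{Y^n_f\}$ such that, for all $s$ and $e$,*
$$
\log|\mathsf{SP}(Y^n_s)|=ng(s)+o(n),\qquad
\log|\mathsf{SP}(Y^n_e)|\le ng(e)+n\Delta(g)+o(n).
$$

*Proof:* Take $\mathcal T$ from Lemma 3.1, and let $\mathcal M=\prod_s\mathcal T_s$ be the set of message tuples. A *scheme* consists of

- a permutation $\pi_s$ of $\mathcal T_s$ for each source $s$;
- a map $\phi_e:\prod_{f\in\mathsf{in}(e)}\mathcal T_f\to\mathcal T_e$ for each link $e$;
- a map $\psi_{s,u}:\prod_{f\in\mathsf{in}(u)}\mathcal T_f\to\mathcal T_s$ for each demand $(s,u)$.

Since the network is acyclic, a scheme and a tuple $m\in\mathcal M$ determine a unique *run* $z_{\mathcal N}$ by
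$$
z_s=\pi_s(m_s),\qquad z_e=\phi_e(z_{\mathsf{in}(e)}).
$$
The scheme *serves* $m$ if $\psi_{s,u}(z_{\mathsf{in}(u)})=z_s$ for every demand $(s,u)$.

*Step 1: A random scheme.* Make all of the following choices independently. Choose each $\pi_s$ uniformly. For each argument $y$, draw $\phi_e(y)$ from the law of $X_e$ given $X_{\mathsf{in}(e)}=y$. Likewise, draw $\psi_{s,u}(y)$ from the law of $X_s$ given $X_{\mathsf{in}(u)}=y$. If the conditioning event has probability zero, or the drawn value lies outside the codomain, use a fixed element of the codomain instead.

Fix $m\in\mathcal M$. For $x\in\mathcal T$, let $A_x$ be the event that
$$
\pi_s(m_s)=x_s,\qquad \phi_e(x_{\mathsf{in}(e)})=x_e,\qquad \psi_{s,u}(x_{\mathsf{in}(u)})=x_s
$$
for all sources, links and demands. On $A_x$, the run equals $x$ and the scheme serves $m$. In particular, the events $A_x$ are disjoint. Each of them prescribes just one value of each of the independent maps. Hence the scheme serves $m$ with probability at least
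$$
q=\sum_{x\in\mathcal T}\ \prod_s\frac1{|\mathcal T_s|}\ \prod_e p(x_e\mid x_{\mathsf{in}(e)})\prod_{(s,u)}p(x_s\mid x_{\mathsf{in}(u)}),
$$
a number in $(0,1]$ which does not depend on $m$.

By (3), $p(x_f\mid x_\alpha)=2^{-ng(f\mid\alpha)+o(n)}$ uniformly on $\mathcal T$. So every summand is $2^{-n(g(\mathcal S)+\Delta(g))+o(n)}$. There are $2^{ng(\mathcal N)+o(n)}$ summands, and $g(\mathcal N)\ge g(\mathcal S)$. Therefore
$$
q\ge2^{-n\Delta(g)-o(n)}. \tag{4}
$$

*Step 2: A list serving every message.* Draw $L=\lceil(1+\ln|\mathcal M|)/q\rceil$ schemes independently. The probability that some $m$ is served by none of them is at most
$$
|\mathcal M|(1-q)^L\le|\mathcal M|\exp(-qL)<1.
$$
We may thus fix a list of $L$ schemes in which every $m$ is served. Since $\ln|\mathcal M|=O(n)$, (4) gives
$$
\log L\le n\Delta(g)+o(n). \tag{5}
$$

*Step 3: The code.* Let $Y_{\mathcal S}$ be uniform on $\mathcal M$, so that the sources are independent and uniform. Let $J$ be the index of the first listed scheme that serves $Y_{\mathcal S}$, and let $Z_{\mathcal N}$ be its run on $Y_{\mathcal S}$. On link $e$, send
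$$
Y_e=(J,Z_e).
$$
Consider a node $u$ which is a sink or the tail of a link. If $u$ holds a source, then by colocation it holds all of $Y_{\mathcal S}$, which determines every variable above. Otherwise $\mathsf{in}(u)$ is a nonempty set of links, so $u$ receives $J$ and $Z_{\mathsf{in}(u)}$. Using scheme $J$, it computes
$$
Z_e=\phi_e(Z_{\mathsf{in}(u)}),\qquad Y_s=\pi_s^{-1}\big(\psi_{s,u}(Z_{\mathsf{in}(u)})\big)
$$
for each outgoing link $e$ and each demand $(s,u)$.

Thus $\{Y_f\}$ is a zero-error network code. It has $|\mathsf{SP}(Y_s)|=|\mathcal T_s|$ and $|\mathsf{SP}(Y_e)|\le L|\mathcal T_e|$, so (3) and (5) finish the proof. ∎

The theorem now follows from continuity of the defect.

*Proof of 3) ⇒ 1):* Let $h\in\mathcal K$ and $\eta>0$. We claim that there are a zero-error code and a constant $c>0$ with
$$
\big|\,c\log|\mathsf{SP}(Y_s)|-h(s)\big|\le\eta,\qquad c\log|\mathsf{SP}(Y_e)|\le h(e)+\eta \tag{6}
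$$
for all $s$ and $e$.

Give a constant message to each $f\in\mathcal N$ with $h(f)=0$, and delete $f$ from the problem. For such $f$, monotonicity and subadditivity give $h(\alpha\cup f)=h(\alpha)$ for every $\alpha$. The restriction of $h$, which is still almost entropic, therefore satisfies (2) in the reduced problem. Every remaining link, and every sink of a remaining source, has an input: otherwise (2) would give $h(e)=0$ or $h(s)=0$. So we may assume that the hypotheses of Proposition 3.1 hold.

Since $h\in\bar\Gamma^*$ and $\Delta(h)=0$, we can choose an entropic $g$ and $a>0$ such that
$$
|ag(f)-h(f)|\le\eta/3\ \text{ for all } f,\qquad a\Delta(g)=\Delta(ag)\le\eta/3.
$$
Proposition 3.1, with $n$ large and $c=a/n$, now gives (6).

Finally, let $(\lambda,\omega)\in\mathcal R_{\rm out}$, with $h^k$ as in Definition 3. Apply (6) to $h^k$ with $\eta=1/k$. The normalised logarithmic support sizes of the resulting codes are bounded, so they all converge along a subsequence. By (6), their limits satisfy (1). Hence $(\lambda,\omega)$ is 0-achievable. ∎

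### C. Non-colocated Sources

Colocation was used only in Step 3, to make $J$ known at the source nodes. For arbitrary source locations, follow [3, Section III-C] and add a super node which holds all sources and has a link to each set $O(s)$. This node can announce $J$, after which each node of $O(s)$ computes $Z_s=\pi_s(Y_s)$ for itself. By (5), the normalised load on each new link can be made at most $\eta$.

Thus every tuple in the outer region of the original problem is 0-achievable in the enlarged network, with capacity zero assigned to the new links. Chan and Grant conjecture that such links can be removed without changing the $\epsilon$-achievable region. Our argument does not address that conjecture.

## IV. Conclusion

We have reproved that, for colocated sources, Yeung's outer bound equals both the zero-error and the vanishing-error capacity region. The proof rests on the estimate (4): the defect of an entropy function bounds the exponent with which a randomly drawn scheme succeeds. It therefore also bounds the rate of a header that removes all errors. Because the defect is continuous, the passage from entropic to almost entropic functions requires no further construction.

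## Appendix: Proof of Theorem 2.1

This is the standard argument of [1]. Take codes $\{Y^n_f\}$ and constants $c_n$ showing that $(\lambda,\omega)$ is $\epsilon$-achievable, and put $h^n(\alpha)=c_nH(Y^n_\alpha)$. Then
$$
h^n(f)\le c_n\log|\mathsf{SP}(Y^n_f)|,
$$
with equality when $f$ is a source. By (1) and subadditivity, the sequence $h^n$ is bounded. A subsequence therefore converges to some $h\in\bar\Gamma^*$ with $h(s)\ge\lambda(s)$ and $h(e)\le\omega(e)$.

Each $h^n$ satisfies the first two conditions of (2), so $h$ does too. For a demand $(s,u)$ with error probability $P_n\to0$, we have
$$
h^n(s\mid\mathsf{in}(u))\le\big(H_b(P_n)+P_n\big)\,h^n(s),
$$
where $H_b$ is the binary entropy function. This is trivial if $Y^n_s$ is constant. Otherwise it follows from Fano's inequality and $\log|\mathsf{SP}(Y^n_s)|\ge1$. The right side tends to zero, so $h\in\mathcal K$. Taking $h^k=h$ in Definition 3 shows that $(\lambda,\omega)\in\mathcal R_{\rm out}$. ∎

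## References

[1] R. W. Yeung, *A First Course in Information Theory*. Kluwer/Plenum, 2002.

[2] T. H. Chan and A. Grant, "On capacity regions of non-multicast networks," in *Proc. IEEE Int. Symp. Inf. Theory*, 2010.

[3] T. H. Chan and A. Grant, "Network coding capacity regions via entropy functions," arXiv:1201.1062, 2012.

[4] X. Yan, R. W. Yeung and Z. Zhang, "The capacity region for multi-source multi-sink network coding," in *Proc. IEEE Int. Symp. Inf. Theory*, 2007.

[5] T. H. Chan and R. W. Yeung, "On a relation between information inequalities and group theory," *IEEE Trans. Inf. Theory*, vol. 48, no. 7, 2002.

[6] M. Langberg and M. Effros, "Network coding: Is zero error always possible?" in *Proc. 49th Allerton Conf.*, 2011; arXiv:1102.3162.

[7] M. Langberg and M. Effros, "The edge-removal problem's connections to the zero-error and δ-dependence problems in network coding," *IEEE Trans. Inf. Theory*, vol. 66, no. 2, pp. 900–913, 2020.

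[8] M. F. Wong, M. Effros and M. Langberg, "On tightness of an entropic region outer bound for network coding and the edge removal property," in *Proc. IEEE Int. Symp. Inf. Theory*, 2016, pp. 1769–1773.

[9] R. Ahlswede, "Elimination of correlation in random codes for arbitrarily varying channels," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, vol. 44, pp. 159–175, 1978.

[10] O. Kosut and J. Kliewer, "Strong converses are just edge removal properties," arXiv:1706.08172, 2017.

[11] G. Dueck and J. Körner, "Reliability function of a discrete memoryless channel at rates above capacity," *IEEE Trans. Inf. Theory*, vol. 25, no. 1, 1979.
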